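\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\DD}{\mathcal D}
\newcommand{\SB}{\mathcal S}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip\setcounter{equation}{0}\noindent\ignorespaces}
\newcommand{\stmt}[1]{\par\bigskip\noindent #1.\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof\/}.\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf PATH INTEGRALS FOR $P$-ADIC SCHR\"ODINGER EQUATIONS\\ FROM A POISSON SERIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract.} {\small Varadarajan represented the imaginary time propagators of Schr\"odinger operators over a nonarchimedean local division ring as integrals against conditioned measures on Skorokhod space. We give a short proof of his theorem in its full generality. The free process is written down as a uniformly convergent series of step functions, and it is conditioned on its endpoint by changing the first term of the series and inserting a weight. No moment estimates, path regularity criteria or tightness arguments are needed.}

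\bigskip\noindent
{\bf AMS subject classification (2020):} 81S40, 11S80, 60G51.

\sect{1. Introduction}
Let $W$ be a finite dimensional normed vector space over a nonarchimedean local division ring, and let $\Delta$ be the operator on $L^2(W)$ with symbol $|\xi|^b$, $b>0$. Varadarajan$^1$ proved that the semigroup $e^{-t\Delta}$ comes from a process with paths in Skorokhod space, that this process can be conditioned to go from $x$ to $y$ with a law depending continuously on $(x,y)$, and that the kernel of $e^{-t(\Delta+V)}$ is a Feynman--Kac integral against that law. These statements are Theorems 3 and 4 of \S5. Over $\mathbf Q_p$ a Feynman--Kac formula had been given by Kochubei$^2$.

The proof in$^1$ estimates the moments of the heat kernel and then applies \v Centsov's criteria twice, to the free process and to the conditioned one. Later work on these path integrals uses the same method or quotes its conclusion$^{3,4}$. The shortest alternative known to us is to combine the heat kernel formula of Bendikov, Grigor'yan, Pittet and Woess$^5$ with two general results, the regularization theorem for Feller processes and the theorem of Chaumont and Uribe Bravo$^6$ on Markovian bridges. The work is then done by the martingale and weak convergence arguments inside those results.

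Here both processes are given by formulas. The free process is a sum of jumps drawn uniformly from a shrinking sequence of balls. An ultrametric series converges as soon as its terms tend to $0$, and this gives the regularity of the paths. The first ball is a group containing all the other jumps, so its uniform distribution is unchanged when their sum is added. This gives the conditioning (Lemma 5.2), and continuity in the endpoints is then visible in the formula.

We have not found Lemma 5.2 in the literature. It plays the part of L\'evy's formula $x+B(t)+(y-x-B(T))t/T$ for the Brownian bridge. The other ingredients are known, and are proved here for completeness. The expression of the heat kernel as a mixture of uniform densities is in$^1$, and in integral form in$^5$. Averaging over balls at prescribed rates is the usual description of a hierarchical Laplacian, for which see the survey of Woess$^7$. L\'evy processes on groups of this kind and their Poisson structure were studied by Evans$^8$ and Yasuda$^9$, and the idea of listing the jumps of a L\'evy process along a Poisson sequence goes back to Ferguson and Klass$^{10}$. The final passage from the measures to the propagator, by Duhamel's formula and truncation of $V$, is classical$^{11}$.

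\sect{2. Vector spaces over local division rings}
Let $D$ be a division algebra of finite dimension over a nonarchimedean local field of any characteristic. Write $|\cdot|$ for its modulus, $q$ for the order of its residue field, and $\pi$ for an element with $|\pi|=q^{-1}$. Let $W$ be a left vector space of dimension $n$ over $D$ with an arbitrary $D$-norm, that is, an ultrametric norm satisfying $|ax|=|a||x|$. The dual space $W^*$ carries the dual norm, and $x\xi$ denotes the pairing. Fix a nontrivial additive character $\chi$ of $D$.

We use the following basic facts$^{12}$. The spaces $W$ and $W^*$ are complete and separable, and their closed balls of positive radius about $0$ are compact open subgroups. The map $\xi\mapsto\xi\pi^{-1}$ multiplies norms by $q$ and Haar measure by $q^n$. The function $\chi(x\xi)$ puts $W$ and $W^*$ in Pontryagin duality, so that the annihilator of a compact open subgroup is compact and open. With dual Haar measures, the Fourier transform and its inverse are
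\[
\F g(\xi)=\int\chi(x\xi)g(x)\,dx,\qquad \F^{-1}\varphi(x)=\int\chi(-x\xi)\varphi(\xi)\,d\xi .
\]
We write $\SB(W)$ for the space of locally constant functions of compact support.

If $z_i\to0$ in $W$, the ultrametric inequality shows that every subseries of $\sum z_i$ converges, to a sum independent of the order of the terms. Omitting the terms with $i>k$ changes that sum by at most $\sup_{i>k}|z_i|$.

\sect{3. The Hamiltonians}
Fix $b>0$. Let $\Delta=\F^{-1}M\F$, where $M$ is multiplication by $|\xi|^b$ on its maximal domain in $L^2(W^*)$. This is a nonnegative self-adjoint operator whose domain contains $\SB(W)$. Let $V\ge0$ be a Borel function which is locally square integrable, as it must be for $\Delta+V$ to be defined on $\SB(W)$. As in$^1$, we assume that $\Delta+V$ is essentially self-adjoint on $\SB(W)$. Its closure is denoted by $H$. No continuity or boundedness of $V$ is required.

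\sect{4. The probability densities $h_u$ and $f_t$}
For $u>0$ put
\[
L_u=\{\xi\in W^*: |\xi|^b\le u\},\qquad
B_u=\{x\in W:\chi(x\xi)=1\ \text{for all }\xi\in L_u\}.
\]
The $B_u$ are compact open subgroups of $W$ which decrease as $u$ increases. Since the $L_u$ exhaust $W^*$, the intersection of the $B_u$ is $\{0\}$, and so by compactness their diameters tend to $0$ as $u\to\infty$. Their union is $W$, because a continuous character of $W^*$ is trivial on all sufficiently small subgroups. By orthogonality of characters,
\[
h_u:=\F^{-1}1_{L_u}=\meas(L_u)\,1_{B_u}.
\]
As $\int h_u=1_{L_u}(0)=1$, the function $h_u$ is the uniform probability density on $B_u$.

\stmt{LEMMA 1}{\it For $t>0$ the operator $e^{-t\Delta}$ is convolution by
\begin{equation}
f_t=\int_0^\infty te^{-tu}\,h_u\,du ,
\end{equation}
which is an even, bounded, continuous and strictly positive probability density.}

\pf We have $e^{-t|\xi|^b}=\int_0^\infty te^{-tu}1_{L_u}(\xi)\,du$. By scaling, $\meas(L_u)=O(u^{n/b})$ as $u\to\infty$, so $\int_0^\infty te^{-tu}\meas(L_u)\,du<\infty$. Hence $e^{-t|\xi|^b}$ is integrable, its inverse transform is bounded and continuous, and by Fubini's theorem that transform is (1). A mixture of even probability densities is an even probability density. Finally $f_t(x)>0$, since $x\in B_u$ for all small $u$.\done

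\sect{5. The paths of the processes $X$ and $Y_{x,y}$}
Let $\DD_\infty$ be the Skorokhod space of right continuous paths $[0,\infty)\to W$ with left limits. Let $\DD_T$ be the space of such paths on $[0,T]$ which are also left continuous at $T$. All we need to know about these metric spaces$^{13}$ is that uniform convergence implies convergence in them, and that their Borel $\sigma$-fields are generated by the evaluations $\omega\mapsto\omega(t)$. A family of probability measures is called continuous if the integral of each bounded continuous function depends continuously on the parameter.

Let $\Pi$ be a Poisson point process on $(0,\infty)\times(0,\infty)\times W$ with intensity
\[
ds\;du\;h_u(z)\,dz .
\]
A point $(s,u,z)$ stands for a jump $z\in B_u$ made at time $s$. We use two elementary properties of Poisson processes$^{14}$. First, the parts of $\Pi$ in disjoint regions are independent, and their laws are determined by their intensities. Second, for $T>0$ the $u$-coordinates of the points with $s\le T$ form a Poisson process of rate $T$ on $(0,\infty)$, of which the other coordinates are independent marks. Explicitly, these points can almost surely be listed as $(s_i,u_i,z_i)_{i\ge1}$ in such a way that

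\smallskip
(a) $u_1<u_2<\cdots\to\infty$, and $u_1$ has density $Te^{-Tu}$;

(b) given $(u_i)_{i\ge1}$, all the $s_i$ and $z_i$ are independent, $s_i$ being uniform on $(0,T)$ and $z_i$ uniform on $B_{u_i}$.

\smallskip\noindent
In particular $z_i\to0$. After discarding a null set this holds for every integer $T$, and so by \S2 we may define
\[
X(t)=\sum_{(s,u,z)\in\Pi,\ s\le t}z\qquad(t\ge0).
\]

\stmt{LEMMA 1}{\it The process $X$ starts at $0$, has stationary independent increments, and has paths in $\DD_\infty$. For each $T>0$ its restriction to $[0,T]$ lies almost surely in $\DD_T$.}

\pf The increment $X(t')-X(t)$ is the sum over the points with $t<s\le t'$, and the intensity is invariant under shifts of $s$. So the increments are independent and stationary. On $[0,T]$ we have
\begin{equation}
X(t)=\sum_{i\ge1}z_i\,1_{\{t\ge s_i\}},
\end{equation}
and the series converges uniformly in $t$ by \S2. Each partial sum is right continuous, has left limits, and is almost surely left continuous at $T$. These properties pass to uniform limits.\done

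Now fix $T$. To make the path $x+X$ end at $y$ we correct it at the time $s_1$ of the jump drawn from the first ball:
\begin{equation}
Y_{x,y}(t)=x+X(t)+\bigl(y-x-X(T)\bigr)1_{\{t\ge s_1\}}\qquad(0\le t\le T).
\end{equation}
This is a path in $\DD_T$ from $x$ to $y$, jointly measurable in $x$, $y$ and the sample point. The difference $Y_{x,y}-Y_{x',y'}$ equals $x-x'$ before time $s_1$ and $y-y'$ from then on. Thus $Y_{x,y}$ is continuous in $(x,y)$ for the uniform distance. Below, $E$ denotes expectation with respect to $\Pi$, and a path is restricted to $[0,T]$ whenever a function on $\DD_T$ is applied to it.

\stmt{LEMMA 2}{\it For every $x\in W$ and every Borel function $\Phi\ge0$ on $\DD_T$,
\begin{equation}
E\,\Phi(x+X)=\int_W E\bigl[h_{u_1}(y-x)\,\Phi(Y_{x,y})\bigr]\,dy .
\end{equation}
Moreover $E\,h_{u_1}(z)=f_T(z)$ for all $z$, and $X(T)$ has density $f_T$.}

\pf Put $Z=\sum_{i\ge2}z_i$. By (1) and (2), $Y_{x,y}$ is the path $x+X$ with $z_1$ replaced by $y-x-Z$, so it does not involve $z_1$. Condition on all the variables other than $z_1$. By (b), $z_1$ then has density $h_{u_1}$, and the substitution $z_1=y-x-Z$ shows that the conditional expectation of $\Phi(x+X)$ is
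\[
\int_W h_{u_1}(y-x-Z)\,\Phi(Y_{x,y})\,dy .
\]
Every $z_i$ lies in the closed subgroup $B_{u_1}$, and therefore so does $Z$. Hence $h_{u_1}(y-x-Z)=h_{u_1}(y-x)$, and taking expectations gives (3). The identity $E\,h_{u_1}(z)=f_T(z)$ is (a) combined with (4.1). Since $Y_{x,y}(T)=y$, the last assertion is the case of (3) in which $\Phi$ depends only on $\omega(T)$.\done

\stmt{THEOREM 3}{\it {\rm(i)} For each $x\in W$ there is exactly one probability measure $\PP_x$ on $\DD_\infty$ under which $\omega(0)=x$, the increments are independent, and an increment over a time $t>0$ has density $f_t$. It depends continuously on $x$.

{\rm(ii)} For each $T>0$ there is exactly one continuous family $(\PP^T_{x,y})_{(x,y)\in W\times W}$ of probability measures on $\DD_T$ which gives the conditional laws of $\PP_x$ given $\omega(T)=y$, in the sense that
\begin{equation}
\int\Phi(\omega)\,g(\omega(T))\,d\PP_x(\omega)
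=\int_W\Bigl(\int\Phi\,d\PP^T_{x,y}\Bigr)g(y)\,f_T(y-x)\,dy
\end{equation}
for all Borel $\Phi\ge0$ on $\DD_T$ and $g\ge0$ on $W$. For every $x,y$ the measure $\PP^T_{x,y}$ is carried by the paths from $x$ to $y$, and for $0<t_1<\dots<t_k<T$ it gives $(\omega(t_1),\dots,\omega(t_k))$ the density
\begin{equation}
\frac{f_{t_1}(x_1-x)\,f_{t_2-t_1}(x_2-x_1)\cdots f_{T-t_k}(y-x_k)}{f_T(y-x)} .
\end{equation}}

\pf (i) By Lemmas 1 and 2 the law of $x+X$ has the stated properties. They determine the finite dimensional distributions, and hence the measure. If $x'\to x$ then $x'+X\to x+X$ uniformly, so continuity follows by bounded convergence.

(ii) Define
\begin{equation}
\int\Phi\,d\PP^T_{x,y}=\frac{E\bigl[h_{u_1}(y-x)\,\Phi(Y_{x,y})\bigr]}{f_T(y-x)} .
\end{equation}
By Lemma 2 this is a probability measure carried by the paths from $x$ to $y$, and (4) is (3) applied to $\Phi(\omega)g(\omega(T))$. Let $\Phi$ be bounded, Borel, and continuous for the uniform distance; every bounded continuous function on $\DD_T$ is of this kind. The quantity in brackets in (6) is then continuous in $(x,y)$. It is dominated by $h_{u_1}(0)\sup|\Phi|$, whose expectation is $f_T(0)\sup|\Phi|<\infty$. So (6) is continuous in $(x,y)$.

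For fixed $x$ and bounded $\Phi$, (4) determines $\int\Phi\,d\PP^T_{x,y}$ for almost all $y$, and two continuous functions on $W$ which agree almost everywhere are equal. This proves uniqueness. To obtain (5), take $\Phi(\omega)=\phi(\omega(t_1),\dots,\omega(t_k))$ with $\phi$ bounded and continuous. By (i) and (4), $\int\Phi\,d\PP^T_{x,y}$ equals the integral of $\phi$ against (5) for almost all $y$. The former is continuous in $y$ by the preceding paragraph, and so is the latter because $f_{T-t_k}$ is bounded and continuous. They therefore agree for all $y$.\done

\bigskip\noindent
{\bf The Feynman--Kac propagator.} By right continuity $\omega(s)$ is jointly measurable in $(s,\omega)$, so $\int_0^tV(\omega(s))\,ds$ is a Borel function on $\DD_t$ with values in $[0,\infty]$. We put $e^{-\infty}=0$.

\stmt{THEOREM 4}{\it Let $V$ and $H$ be as in \S3. For $t>0$, $e^{-tH}$ is the integral operator on $L^2(W)$ with kernel
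\[
K_t(x,y)=f_t(x-y)\int_{\DD_t}\exp\Bigl(-\int_0^tV(\omega(s))\,ds\Bigr)\,d\PP^t_{x,y}(\omega).
\]}

\pf The kernel is measurable by (6). Since $0\le K_t(x,y)\le f_t(x-y)$ and $f_t$ is a bounded probability density, $K_t$ defines a contraction $U_t$ of $L^2(W)$, and the integral $U_tg(x)$ converges absolutely for every $x$. By (4),
\[
U_tg(x)=E\bigl[e^{-A_t}g(x+X(t))\bigr],\qquad A_t=\int_0^tV(x+X(s))\,ds .
\]
We must show that $U_t=e^{-tH}$.

Suppose first that $V$ is bounded. Multiply the identity
\[
e^{-A_t}=1-\int_0^te^{-A_s}V(x+X(s))\,ds
\]
by $g(x+X(t))$ and take expectations. The increment $X(t)-X(s)$ is independent of the path up to time $s$ and has density $f_{t-s}$, so Lemma 4.1 gives
\[
U_tg=e^{-t\Delta}g-\int_0^tU_s\,V\,e^{-(t-s)\Delta}g\,ds .
\]
The operators $e^{-tH}$ satisfy the same equation, as one sees by differentiating $e^{-sH}e^{-(t-s)\Delta}g$ in $s$ for $g$ in the common domain of $\Delta$ and $H$. Subtract the two equations. Starting from the bound $\|U_t-e^{-tH}\|\le2$, induction on $j$ gives $\|U_t-e^{-tH}\|\le2(t\|V\|_\infty)^j/j!$ for all $j$ and $t$. Hence $U_t=e^{-tH}$.

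In general put $V_k=\min(V,k)$ and $H_k=\Delta+V_k$. By the bounded case and dominated convergence, $e^{-tH_k}g\to U_tg$ almost everywhere. It is thus enough to show that $e^{-tH_k}\to e^{-tH}$ strongly. Let $R_k=(H_k+1)^{-1}$ and $R=(H+1)^{-1}$; these are self-adjoint with spectra in $[0,1]$. For $g\in\SB(W)$,
\[
\|(R_k-R)(H+1)g\|=\|R_k(V-V_k)g\|\le\|(V-V_k)g\|\longrightarrow0 .
\]
Essential self-adjointness makes $(H+1)\SB(W)$ dense, so $R_k\to R$ strongly. Consequently $\psi(R_k)\to\psi(R)$ strongly for every polynomial $\psi$, and by Weierstrass's theorem for every continuous $\psi$ on $[0,1]$. The choice $\psi(r)=e^{t-t/r}$, $\psi(0)=0$, finishes the proof.\done

\bigskip\noindent
{\bf The case $W=D$.} Use the self-dual Haar measure, and let $\delta$ be the largest integer such that $\chi$ is trivial on $\{|x|\le q^\delta\}$. For $q^{rb}\le u<q^{(r+1)b}$, $r\in\mathbf Z$, we have $\meas(L_u)=q^{r-\delta/2}$ and $B_u=\{|x|\le q^{\delta-r}\}$. If $|y-x|=q^m$, then (4.1) becomes
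\[
f_T(y-x)=\sum_{r\le\delta-m}q^{r-\delta/2}\bigl(e^{-Tq^{rb}}-e^{-Tq^{(r+1)b}}\bigr),
\]
in agreement with$^1$. The $r$th term divided by the whole sum is the probability, under the weighting in (6), that the first ball $B_{u_1}$ has radius $q^{\delta-r}$.

\bigskip\bigskip
\centerline{\bf References}
\begin{enumerate}
\item Varadarajan, V. S., {\it Path integrals for a class of $p$-adic Schr\"odinger equations}, Lett. Math. Phys. {\bf 39} (1997), 97; arXiv:physics/9702025.
\item Kochubei, A. N., {\it Parabolic equations over the field of $p$-adic numbers}, Math. USSR Izv. {\bf 39} (1992), 1263.
\item Bakken, E. M., Digernes, T., and Weisbart, D., {\it Brownian motion and finite approximations of quantum systems over local fields}, arXiv:1612.03114.
\item Weisbart, D., {\it On infinitesimal generators and Feynman--Kac integrals of adelic diffusion}, arXiv:2007.07809.
\item Bendikov, A., Grigor'yan, A., Pittet, Ch., and Woess, W., {\it Isotropic Markov semigroups on ultra-metric spaces}, Russian Math. Surveys {\bf 69} (2014), 589; arXiv:1304.6271.
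\item Chaumont, L., and Uribe Bravo, G., {\it Markovian bridges: weak continuity and pathwise constructions}, Ann. Probab. {\bf 39} (2011), 609.
\item Woess, W., {\it Diffusion on homogeneous ultrametric spaces: the contributions of Alessandro Fig\`a-Talamanca}, arXiv:2601.02809.
\item Evans, S. N., {\it Local properties of L\'evy processes on a totally disconnected group}, J. Theoret. Probab. {\bf 2} (1989), 209.
\item Yasuda, K., {\it Additive processes on local fields}, J. Math. Sci. Univ. Tokyo {\bf 3} (1996), 629.
\item Ferguson, T. S., and Klass, M. J., {\it A representation of independent increment processes without Gaussian components}, Ann. Math. Statist. {\bf 43} (1972), 1634.
\item Simon, B., {\it Functional Integration and Quantum Physics}, Academic Press, 1979.\\
Reed, M., and Simon, B., {\it Methods of Modern Mathematical Physics I}, Academic Press, 1972, \S VIII.7.
\item Weil, A., {\it Basic Number Theory}, Springer, 1967, Ch. I, II.
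\item Ethier, S. N., and Kurtz, T. G., {\it Markov Processes: Characterization and Convergence}, Wiley, 1986, Ch. 3.\\
Billingsley, P., {\it Convergence of Probability Measures}, 2nd ed., Wiley, 1999, Ch. 3.
\item Kingman, J. F. C., {\it Poisson Processes}, Oxford University Press, 1993, Ch. 2, 4, 5.
\end{enumerate}

\end{document}
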